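\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the Liouville theorem for stable solutions\\ of the weighted Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hajlaoui, Harrabi and Mtiri on the nonexistence of stable solutions of
\[
-\Delta u=\rho(x)v^p,\quad -\Delta v=\rho(x)u^\theta,\quad u,v>0\quad\text{in }\R^N,
\]
where $1<p\le\theta$ and $\rho(x)\ge A(1+|x|^2)^{\alpha/2}$. The only tools are Picone's identity and the inequalities of Young and H\"older. A Hardy type inequality satisfied by every positive solution (Proposition \ref{hardy}) takes the place of the comparison principles, a priori estimates and bootstrap used so far. All exponents are treated at once, and neither boundedness of the solution nor symmetry of the weight is needed.
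\end{abstract}

\section{Introduction}

This note concerns positive solutions $u,v\in C^2(\R^N)$ of the system
\begin{equation}\label{sys}
-\Delta u=\rho(x)v^p,\quad -\Delta v=\rho(x)u^\theta\quad\text{in }\R^N,
\end{equation}
with exponents $1<p\le\theta$ and a continuous weight $\rho$ such that
\begin{equation}\tag{$\star$}\label{star}
\rho(x)\ge A(1+|x|^2)^{\alpha/2}\quad\text{in }\R^N,\quad\text{for some }A>0,\ \alpha\ge0.
\end{equation}
As in \cite{Mo,co,HHM}, such a solution is called \emph{stable} when there are positive functions $\xi,\zeta\in C^2(\R^N)$ with
\begin{equation}\label{lin}
-\Delta\xi=p\rho v^{p-1}\zeta,\quad -\Delta\zeta=\theta\rho u^{\theta-1}\xi\quad\text{in }\R^N.
\end{equation}
Throughout, we write
\begin{equation}\label{ab}
a=\frac{p+1}{p\theta-1},\quad b=\frac{\theta+1}{p\theta-1},\qquad\text{so that}\quad pb=a+1,\quad\theta a=b+1.
\end{equation}
Our aim is a short and self-contained proof of the following result.

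\begin{thm}\label{main}
Let $1<p\le\theta$, let $\rho$ satisfy \eqref{star}, and denote by $x_0$ the largest real root of
\begin{equation}\label{H}
H(t)=t^4-16p\theta ab\,(t-a)(t-b).
\end{equation}
If $N<2+(2+\alpha)x_0$, then \eqref{sys} has no stable positive solution. This is the case for all $1<p\le\theta$ when $N\le10+4\alpha$.
\end{thm}

The same proof covers the scalar equation
\begin{equation}\label{eq}
-\Delta u=\rho(x)u^p\quad\text{in }\R^N,
\end{equation}
for which stability means that $p\int\rho u^{p-1}\psi^2\,dx\le\int|\nabla\psi|^2dx$ for all $\psi\in C^1_c(\R^N)$.

\begin{cor}\label{scalar}
Let $p>1$ and let $\rho$ satisfy \eqref{star}. Then \eqref{eq} has no stable positive solution in $C^2(\R^N)$ if
\[
N<2+\frac{2(2+\alpha)}{p-1}\Big(p+\sqrt{p^2-p}\Big),
\]
and in particular if $N\le10+4\alpha$.
\end{cor}

For $\rho\equiv1$, Corollary \ref{scalar} is due to Farina \cite{Far} and is sharp. His proof tests the equation and the stability inequality with powers of $u$, and ends with H\"older's inequality. It was extended to weighted equations by Fazly \cite{Fa} and Cowan-Fazly \cite{cf}.

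For the system with $\rho\equiv1$, the stable radial solutions were studied by Chen-Dupaigne-Ghergu \cite{cdg}, and Cowan \cite{co} ruled out all stable solutions for $N\le10$ and $\theta\ge p\ge2$. Hu \cite{HU} adapted Cowan's argument to $\rho=(1+|x|^2)^{\alpha/2}$. The polynomial $H$, in expanded form, comes from the work of Hajlaoui, Harrabi and Mtiri \cite[Theorem 1.1]{HHM}, who proved:

\begin{thmA}
Let $1<p\le\theta$ and let $\rho$ be a radial weight satisfying \eqref{star}.
\begin{enumerate}
\item[i)] For $p>\frac43$, there is no stable positive solution of \eqref{sys} when $N<2+(2+\alpha)x_0$, and in particular when $N\le10+4\alpha$.
\item[ii)] For $p\le\frac43$, there is no bounded stable positive solution when $N<2+\mu(2+\alpha)x_0$, where
\[
\mu=\frac p2+\frac{(2-p)(p\theta-1)}{(\theta+p-2)(\theta+1)}.
\]
\end{enumerate}
For any $1<p\le\theta$, there is no bounded stable positive solution when $N\le6+2\alpha$.
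\end{thmA}

\begin{rem}
Theorem \ref{main} contains every assertion of Theorem A, because for $1<p\le\min(\frac43,\theta)$
\[
1-\mu=\frac{(2-p)(\theta-1)(\theta-p)}{2(\theta+p-2)(\theta+1)}\ge0.
\]
\end{rem}

The closest proofs that we know of are the following.
\begin{itemize}
\item The proof of Theorem A in \cite{HHM} combines a priori bounds for $\int_{B_R}\rho v^p$ and $\int_{B_R}\rho u^\theta$, Souplet's pointwise comparison of $u$ and $v$ \cite{S}, an integral estimate derived from stability, $L^1$ elliptic regularity and an iteration. Part ii) also needs a reverse comparison for bounded solutions.
\item For $\rho\equiv1$, Dupaigne-Ghergu-Hajlaoui \cite{DGH} removed the restriction $p>\frac43$ and the boundedness assumption, so the unweighted case of Theorem \ref{main} is theirs. They use the a priori bounds, Souplet's comparison, $L^1$ regularity and interpolation. Huang-Zou \cite{HZ} enlarged their range of exponents and also studied H\'enon weights.
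\item Li-Souplet \cite[Lemma 2.6]{LS} recently obtained local bounds on $u^{\theta+1}+v^{p+1}$, for $\rho\equiv1$, without comparing $u$ and $v$. They use a priori bounds, Sobolev's inequality and interpolation.
\end{itemize}

To see why the system has required more than Farina's argument, note that $u^{1/a}$ and $v^{1/b}$ scale in the same way, and set
\[
M=\max\big(u^{1/a},v^{1/b}\big).
\]
The error terms produced by a cut-off function involve powers of $M$. Stability, however, controls the potential $\rho u^{\frac{\theta-1}2}v^{\frac{p-1}2}$, which is $\rho$ times a weighted geometric mean of $u^{1/a}$ and $v^{1/b}$ and may be far smaller than $\rho M$. Our observation is that the larger potential is controlled by positivity alone.

\begin{prop}\label{hardy}
Every positive solution of \eqref{sys}, stable or not, satisfies
\[
\int_{\R^N}\rho M\psi^2\,dx\le2\int_{\R^N}|\nabla\psi|^2\,dx\quad\text{for all }\psi\in C^1_c(\R^N).
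\]
\end{prop}

We use stability, where the constant matters, only to bound a Dirichlet integral. Proposition \ref{hardy}, where it does not, then lets us finish exactly as in \cite{Far}. Apart from this step, the ingredients are known. Picone's identity is classical, and has been applied to positive solutions of the system for other purposes in \cite{LLW}. The stability inequality \eqref{stab} comes from \cite{cg,dfs,co}. Testing it with matched powers of $u$ and $v$ is the idea of \cite{hhy,HHM}, of which the proof of \eqref{energy} below is a condensed form.

Section 2 draws three consequences from Picone's identity, including Proposition \ref{hardy}, and locates $x_0$. Theorem \ref{main} and Corollary \ref{scalar} are proved in Section 3.

\section{Preliminaries}

Integrals without a domain are over $\R^N$, and $B_R=\{|x|<R\}$. The letter $C$ stands for positive constants that do not depend on the solution, the test function or $R$. We set
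\[
d(k)=1-\Big(1-\frac2k\Big)^2=\frac{4(k-1)}{k^2}\quad(k>1),\qquad \sigma=(\theta+1)a=(p+1)b=a+b+1.
\]

\subsection{Picone's identity}

Let $0<w\in C^2(\R^N)$ and $\psi\in C^1_c(\R^N)$. The integral of $\operatorname{div}(\psi^2\nabla\log w)$ vanishes, which is Picone's identity:
\begin{equation}\label{picone}
\int|\nabla\psi|^2=\int\frac{-\Delta w}{w}\,\psi^2+\int|\nabla\psi-\psi\nabla\log w|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{hardy}]
Apply \eqref{picone} to $w=u$ and $w=v$, drop the last term and add:
\[
\int\rho\Big(\frac{v^p}{u}+\frac{u^\theta}{v}\Big)\psi^2\le2\int|\nabla\psi|^2.
\]
At each point $u\le M^a$ and $v\le M^b$, with at least one equality. If $v=M^b$, then $v^p/u\ge M^{pb-a}=M$ by \eqref{ab}. If $u=M^a$, then $u^\theta/v\ge M^{\theta a-b}=M$.
\end{proof}

Keeping the last term of \eqref{picone} gives the usual energy inequality for powers.

\begin{lem}\label{power}
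Let $k>1$ and $0<\delta<d(k)$. There is $C=C(k,\delta)$ such that, for $0<w\in C^2(\R^N)$ and $\phi\in C^1_c(\R^N)$,
\[
\delta\int|\nabla(w^{k/2}\phi)|^2\le\int\frac{-\Delta w}{w}\,w^k\phi^2+C\int w^k|\nabla\phi|^2.
\]
\end{lem}

\begin{proof}
For $\psi=w^{k/2}\phi$ we have
\[
\nabla\psi-\psi\nabla\log w=\Big(1-\frac2k\Big)\nabla\psi+\frac2k\,w^{k/2}\nabla\phi.
\]
Since $(1-\frac2k)^2<1-\delta$, Young's inequality bounds the squared length of this vector by $(1-\delta)|\nabla\psi|^2+Cw^k|\nabla\phi|^2$. Insert this bound in \eqref{picone}.
\end{proof}

\subsection{The stability inequality}

\begin{lem}\label{stability}
Let $(u,v)$ be a stable positive solution of \eqref{sys} and put $W=\sqrt{p\theta}\,\rho\,u^{\frac{\theta-1}2}v^{\frac{p-1}2}$. Then
\begin{equation}\label{stab}
\int W\psi^2\le\int|\nabla\psi|^2\quad\text{for all }\psi\in C^1_c(\R^N).
\end{equation}
\end{lem}

\begin{proof}
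By \eqref{lin}, the functions $-\Delta\xi/\xi$ and $-\Delta\zeta/\zeta$ are positive with product $W^2$, so their arithmetic mean is at least $W$. Average the identities \eqref{picone} for $w=\xi$ and $w=\zeta$.
\end{proof}

\subsection{The largest root of $H$}

Facts of the following kind appear in \cite{HHM,HZ}. The factored form \eqref{H} makes them easy to check.

\begin{lem}\label{root}
We have $x_0>\max(\sigma,4)$, and $p\theta\,d(t/a)\,d(t/b)>1$ for $\sigma\le t<x_0$.
\end{lem}

\begin{proof}
For $t\ge\sigma$, let
\[
G(t)=p\theta\,d(t/a)\,d(t/b)=1-\frac{H(t)}{t^4}.
\]
Here $t/a\ge\theta+1$ and $t/b\ge p+1$, and $d$ decreases strictly to $0$ on $[2,\infty)$. Hence $G$ decreases strictly to $0$, starting from
\[
G(\sigma)=\Big(\frac{2p}{p+1}\cdot\frac{2\theta}{\theta+1}\Big)^2>1.
\]
So $H$ has exactly one root in $(\sigma,\infty)$. This root is $x_0$, and $G>1$ on $[\sigma,x_0)$.

It remains to show that $x_0>4$ when $\sigma<4$. In that case $0<a,b<3$. As $p\theta ab=(a+1)(b+1)$, we find
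\[
H(4)=256-16\,\big[4+a(3-a)\big]\big[4+b(3-b)\big]<0,
\]
and therefore $x_0>4$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{scalar}}

Both results follow from one estimate.

\begin{lem}\label{key}
Let $(u,v)$ be a positive solution of \eqref{sys} satisfying \eqref{stab}, and let $\sigma\le t<x_0$. There is $C=C(p,\theta,t)$ such that
\begin{equation}\label{farina}
\int\rho M^{t+1}\phi^2\le C\int M^t|\nabla\phi|^2\quad\text{for all }\phi\in C^1_c(\R^N).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{root}, we can fix $0<\delta_1<d(t/a)$ and $0<\delta_2<d(t/b)$ such that $\kappa:=(p\theta\delta_1\delta_2)^{-1/2}<1$. Define
\[
P=\frac{\rho v^p}{\delta_1u},\quad Q=\frac{\rho u^\theta}{\delta_2v},\quad U=u^{\frac t{2a}},\quad V=\Big(\frac{\delta_2}{\delta_1}\Big)^{\frac t{2\sigma}}v^{\frac t{2b}}.
\]
Then $C^{-1}M^t\le U^2+V^2\le CM^t$. Also, since $\sigma=(\theta+1)a=(p+1)b$,
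\[
\sqrt{PQ}=\kappa W,\qquad\frac{V^2}{U^2}=\Big(\frac PQ\Big)^{t/\sigma}.
\]
It follows that
\begin{equation}\label{point}
\kappa W(U^2+V^2)-PU^2-QV^2=\sqrt P\,U^2\big(\sqrt P-\sqrt Q\big)\bigg[\Big(\frac PQ\Big)^{\frac t\sigma-\frac12}-1\bigg]\ge0,
\end{equation}
because the last two factors have the same sign.

Let $E=\int|\nabla(U\phi)|^2+\int|\nabla(V\phi)|^2$. Apply Lemma \ref{power} with $(w,k,\delta)=(u,t/a,\delta_1)$ and $(v,t/b,\delta_2)$, then \eqref{point}, and then \eqref{stab} with $\psi=U\phi$ and $\psi=V\phi$:
\begin{align*}
E&\le\int(PU^2+QV^2)\phi^2+C\int M^t|\nabla\phi|^2\\
&\le\kappa\int W(U^2+V^2)\phi^2+C\int M^t|\nabla\phi|^2\ \le\ \kappa E+C\int M^t|\nabla\phi|^2.
\end{align*}
As $\kappa<1$, we obtain
\begin{equation}\label{energy}
E\le C\int M^t|\nabla\phi|^2.
\end{equation}
Proposition \ref{hardy}, for the same two test functions, gives $\int\rho M(U^2+V^2)\phi^2\le2E$. Together with \eqref{energy}, this is \eqref{farina}.
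\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $N<2+(2+\alpha)x_0$ and that $(u,v)$ is a stable positive solution. Then \eqref{stab} holds by Lemma \ref{stability}. Since $x_0>\sigma$, we can choose $t\in[\sigma,x_0)$ with $N<2+(2+\alpha)t$.

For $R>0$, take $\eta\in C^1_c(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$, and put $I=\int\rho M^{t+1}\eta^{2t+2}$. By \eqref{farina} with $\phi=\eta^{t+1}$ and H\"older's inequality,
\[
I\le C\int M^t\eta^{2t}|\nabla\eta|^2\le C\,I^{\frac t{t+1}}\Big(\int\rho^{-t}|\nabla\eta|^{2t+2}\Big)^{\frac1{t+1}}.
\]
The gradient of $\eta$ vanishes outside $B_{2R}\setminus B_R$, and on this annulus $\rho\ge AR^\alpha$ by \eqref{star}. Hence
\[
\int_{B_R}\rho M^{t+1}\le I\le CR^{N-2-(2+\alpha)t}.
\]
The right-hand side tends to $0$ as $R\to\infty$, which is impossible because $\rho M^{t+1}>0$.

Finally, $x_0>4$ by Lemma \ref{root}, so $N\le10+4\alpha=2+4(2+\alpha)$ implies $N<2+(2+\alpha)x_0$.
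\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
If $u$ is a stable positive solution of \eqref{eq}, then $(u,u)$ solves \eqref{sys} with $\theta=p$ and satisfies \eqref{stab}, which is the only form of stability used in the preceding proof. Here $a=b=\frac1{p-1}$ and
\[
H(t)=\big(t^2-4pa(t-a)\big)\big(t^2+4pa(t-a)\big).
\]
The second factor is positive for $t\ge a$, and the larger root of the first is $2a\big(p+\sqrt{p^2-p}\big)>a$. This root is therefore $x_0$, and the corollary follows.
\end{proof}

\end{document}
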